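\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\Rbar}{\overline{\mathbb R}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\BB}{\mathbb B}
\newcommand{\vars}{x_1^{\pm 1},\dots,x_n^{\pm 1}}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Balancing for tropical ideals]{A short proof that varieties of
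tropical ideals are balanced}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maclagan and Rinc\'on proved that the variety of a tropical ideal has the
same dimension as the ideal, and that its top-dimensional part is balanced.
We deduce both statements from one elementary lemma about the Minkowski sum
of a polytope and a ball. Balancing comes from sliding such a body along a
lattice vector and recording the rank of the set of monomials inside it.
The proof needs no specialization of variables, elimination theory,
degree formula, or Nullstellensatz.
\end{abstract}

\maketitle

\section{Introduction}

Tropical ideals were introduced by Maclagan and Rinc\'on \cite{MR18},
following work of Giansiracusa and Giansiracusa \cite{GG16}, to serve as
the equations of tropical schemes; see \cite{GKMV26} for a recent survey.
They need not come from ideals over a field. Nevertheless, the main theorem
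of \cite{MR22} says that their varieties share two basic properties of
tropicalized varieties \cite[\S 3.3]{MS15}: they have the expected
dimension, and they are balanced. The purpose of this paper is to give a
short proof of that theorem.

To state it, let $\Rbar=\RR\cup\{\infty\}$, with addition $\oplus=\min$
and multiplication $\odot=+$. For a Laurent polynomial $f$ over $\Rbar$
and $a\in\ZZ^n$, let $[f]_a$ be the coefficient of $x^a$, and let
$\supp(f)=\{a : [f]_a\neq\infty\}$.

\begin{definition}\label{d:tropicalideal}
A \emph{tropical ideal} is an ideal $I\subseteq\Rbar[\vars]$ in which
common terms can be eliminated. This means that whenever $f,g\in I$ have
$[f]_a=[g]_a\neq\infty$, some $h\in I$ has $[h]_a=\infty$ and
$[h]_b\geq\min([f]_b,[g]_b)$ for all $b$, with equality if
$[f]_b\neq[g]_b$.
\end{definition}

The supports of the polynomials in $I$ are the cycles of a
translation-invariant matroid on $\ZZ^n$. The dimension of $I$ is the
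order of growth of its rank function; see \S\ref{ss:matroids}.

\begin{theorem}[{\cite[Theorems 1.2 and 6.6]{MR22}}]\label{t:main}
If $I\subseteq\Rbar[\vars]$ is a tropical ideal of dimension $d$, then
$V(I)$ is the support of a finite $\RR$-rational polyhedral complex of
dimension $d$. For every such complex $\Sigma$, the multiplicities of
Definition~\ref{d:mult} make the subcomplex $\Sigma^d$ generated by the
$d$-dimensional cells balanced.
\end{theorem}

As in \cite{MR22}, the complex $\Sigma$ need not be pure.

The only earlier proof that we know is the original one. It rests on three
substantial results: specializing a variable preserves tropical ideals;
elimination of variables corresponds to projection of varieties; and the
degree of a zero-dimensional tropical ideal is a sum of multiplicities
\cite[\S\S 3--5]{MR22}. The second of these depends on the Nullstellensatz
of Grigoriev and Podolskii \cite{GP18}. These results are of independent
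interest, and we neither use nor reprove them. Apart from basic matroid
theory, we quote only the existence of Hilbert polynomials, Gr\"obner
complexes, and finite tropical bases from \cite{MR18}
(Theorem~\ref{t:background}), all of which the original proof uses too.

Our tool is a convex body $K$ obtained by adding a Euclidean ball to the
Minkowski sum of the Newton polytopes of a tropical basis. Suppose for the
moment that all finite coefficients of the basis are $0$. If a lattice
point on the boundary of $K$ has its inner normal outside $V(I)$, then it
is spanned, in the matroid of $I$, by the interior lattice points
(Lemma~\ref{l:rounded}). We use this observation twice.
\begin{enumerate}
\item (Theorem~\ref{t:dimension}). Make the construction one dimension
higher, so as to record arbitrary coefficients, with a ball of radius $R$.
All but $O(R^{\dim V(I)})$ of the monomials in the shadow of $K$ are then
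redundant. This bounds the dimension of~$I$.
\item (Proposition~\ref{p:curves}). Let $V(I)$ be a fan of rays with
primitive generators $u_i$ and multiplicities $m_i$, and slide a large
enough $K$ along $v\in\ZZ^n$. The rank of its set of interior lattice
points changes only when the face with normal $u_i$ crosses a lattice
hyperplane. This happens $|u_i\cdot v|$ times, and each crossing
contributes $\pm m_i$. The rank ends where it began, so
$\sum m_i\,u_i\cdot v=0$.
\end{enumerate}

Both summands of $K$ have precedents. Placing multiples of polynomials
inside a Minkowski sum of lifted Newton polytopes is the idea behind the
Canny--Emiris resultant matrices \cite{CE00}. Such sums are used to prove
tropical Nullstellens\"atze in \cite{GP18} and by Akian, B\'ereau, and
Gaubert \cite{ABG23}, and our proof of (1) is a counting version of the
diagonal dominance argument of \cite{CE00, ABG23}. Reducing Laurent
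monomials into a large Euclidean ball, by relations with a single initial
term, goes back to Bieri and Strebel \cite{BS80}. The easy inequality
$\dim V(I)\leq\dim I$ and the reduction of balancing to curves follow
\cite{MR22}, and are proved again here. To our knowledge, the use of the
two summands together and the sliding argument are new.

Section~\ref{s:groebner} fixes notation and treats initial ideals, and
Section~\ref{s:rounded} contains the lemma from convex geometry. The two
assertions of Theorem~\ref{t:main} are proved in
Section~\ref{s:dimension} (Theorem~\ref{t:dimension}) and
Section~\ref{s:balancing} (Theorem~\ref{t:balanced}).

\section{Gr\"obner theory}\label{s:groebner}

In this section we state the results that we quote, and attach a tropical
ideal to each cell of $V(I)$. Throughout, $I\subseteq\Rbar[\vars]$ is a
tropical ideal. Polyhedral complexes are finite, and are
\emph{$\RR$-rational} if their cells are cut out by inequalities
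$a\cdot w\geq c$ with $a\in\ZZ^n$ and $c\in\RR$.

\subsection{Matroids and varieties}\label{ss:matroids}

For $E\subseteq\ZZ^n$, write $I|_E$ for the set of polynomials in $I$
supported in $E$. We call $E$ \emph{independent} if $I|_E=\{\infty\}$.
The \emph{rank} $r_I(E)$ is the supremum of the sizes of the independent
subsets of $E$. Since $I$ is an ideal, $r_I(E+a)=r_I(E)$ for $a\in\ZZ^n$.

For finite $E$, Definition~\ref{d:tropicalideal} says that $I|_E$ is the
set of vectors of a valuated matroid; see \cite[Theorem 3.4]{MT01} or
\cite[\S 2.1]{MR18}. Thus $I|_E$ is generated as a semimodule by finitely
many polynomials, its \emph{circuits}, and $r_I$ is a matroid rank
function on $E$. For $a\notin E$ we have $r_I(E\cup\{a\})=r_I(E)$ exactly
when $a\in\supp(f)\subseteq E\cup\{a\}$ for some $f\in I$. We then say
that $E$ \emph{spans} $a$.

We identify a polynomial over $\BB=\{0,\infty\}$ with its support, so
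that sums are unions and monomial multiples are lattice translates. The
\emph{initial form} $\inn_w(f)$ of $f$ at $w\in\RR^n$ is the Boolean
polynomial consisting of the $a\in\supp(f)$ that attain the minimum
$f(w)=\min_a([f]_a+w\cdot a)$. Note that the initial form of a sum is the
sum of the initial forms of some of the summands. For a set $F$ of
polynomials, $\inn_w(F)$ is the set of finite sums of initial forms of
elements of $F$. The \emph{variety} of $I$ is
\[
V(I)=\{w\in\RR^n : \inn_w(I)\text{ contains no monomial}\}.
\]
Set $\Delta_k=\{a\in\ZZ_{\geq0}^n : a_1+\dots+a_n\leq k\}$.

\begin{theorem}[{\cite[Proposition 3.8, Theorems 5.6 and 5.9]{MR18}}]
\label{t:background}
\leavevmode
\begin{enumerate}
\item The function $k\mapsto r_I(\Delta_k)$ is a polynomial for $k\gg0$.
\item There is an $\RR$-rational polyhedral complex with support $\RR^n$,
the \emph{Gr\"obner complex}, such that for every $k$ the set
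$\inn_w(I|_{\Delta_k})$ is constant as $w$ varies in the relative interior
of a cell.
\item There is a finite set $T\subseteq I\setminus\{\infty\}$, a
\emph{tropical basis}, such that for each $w\notin V(I)$ some $f\in T$ has
$\inn_w(f)$ a monomial.
\end{enumerate}
\end{theorem}

In \cite{MR18} the first two parts are phrased for homogeneous ideals. We
have applied them, with weights $(0,w)$, to the homogenization of
$I\cap\Rbar[x_1,\dots,x_n]$, whose part of degree $k$ is a copy of
$I|_{\Delta_k}$. The \emph{dimension} of $I$ is the degree of the
polynomial in (1). The zero polynomial has degree $-1$, and the empty set
has dimension $-1$.

Every finite subset of $\ZZ^n$ has a translate in some $\Delta_k$, so
$\inn_w(I)$ is also constant on the relative interior of each Gr\"obner
cell. The closed set $V(I)$ is therefore the support of a subcomplex of
the Gr\"obner complex.

Definition~\ref{d:tropicalideal} also makes sense for an ideal
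$J\subseteq\BB[\vars]$. The $\Rbar$-linear combinations of the elements of
such a \emph{Boolean} tropical ideal form a tropical ideal over $\Rbar$,
whose valuated matroids are the matroids of $J$ with the trivial
valuation. It has the same rank function, initial ideals, and variety as
$J$. The elements of $J$ needed to write down a tropical basis for it form
a finite tropical basis for $J$.

\subsection{Initial ideals and stars}

\begin{lemma}\label{l:initial}
For $w,v\in\RR^n$, the ideal $\inn_w(I)$ is a Boolean tropical ideal, and
$\inn_v(\inn_w(I))=\inn_{w+\epsilon v}(I)$ for all small $\epsilon>0$.
\end{lemma}

\begin{proof}
Scale $f,g\in I\setminus\{\infty\}$ so that $f(w)=g(w)=0$. Then
$\inn_w(f)\cup\inn_w(g)=\inn_w(f\oplus g)$, so every element of
$\inn_w(I)$ is an initial form. If $a\in\inn_w(f)\cap\inn_w(g)$, then
$[f]_a=[g]_a$; let $h\in I$ be as in Definition~\ref{d:tropicalideal}.
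The set $\{b : [h]_b+w\cdot b=0\}$ is empty or equal to $\inn_w(h)$, and
it eliminates $a$ from $\inn_w(f)$ and $\inn_w(g)$.

Next choose $\epsilon_0$ so that the points $w+\epsilon v$ with
$0<\epsilon<\epsilon_0$ lie in the relative interior of one Gr\"obner
cell, and fix $k$. For small enough $\epsilon$, each of the finitely many
circuits $f$ of $I|_{\Delta_k}$ has
$\inn_v(\inn_w(f))=\inn_{w+\epsilon v}(f)$. Thus
$\inn_v(\inn_w(I|_{\Delta_k}))=\inn_{w+\epsilon v}(I|_{\Delta_k})$ for
some, and hence all, $\epsilon\in(0,\epsilon_0)$. Now let $k$ vary and
take translates.
\end{proof}

Call an $\RR$-rational complex $\Sigma$ with support $V(I)$
\emph{adapted} if each of its cells lies in a Gr\"obner cell. Then
$\inn_w(I)$ is constant on the relative interior of each
$\sigma\in\Sigma$. Let $L_\sigma$ be the linear space parallel to the
affine span of $\sigma$, fix $w\in\relint(\sigma)$, and set
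\[
M_\sigma=L_\sigma^\perp\cap\ZZ^n,\qquad I_\sigma=\inn_w(I)|_{M_\sigma}.
\]
A choice of basis of $M_\sigma$ makes $I_\sigma$ a Boolean tropical ideal
in $n-\dim\sigma$ variables. Its space of weights is $\RR^n/L_\sigma$, in
which the lattice dual to $M_\sigma$ is the image of $\ZZ^n$. We write
$\bar v$ for the image in $\RR^n/L_\sigma$ of $v\in\RR^n$.

\begin{lemma}\label{l:star}
For $v\in\RR^n$ and all small $\epsilon>0$ we have
$\inn_{\bar v}(I_\sigma)=\inn_{w+\epsilon v}(I)|_{M_\sigma}$. In
particular, $\bar v\in V(I_\sigma)$ if and only if $w+\epsilon v\in V(I)$
for all small $\epsilon>0$.
\end{lemma}

\begin{proof}
By avoiding countably many proper subspaces of $L_\sigma$, choose
$\ell\in L_\sigma$ with $\ell^\perp\cap\ZZ^n=M_\sigma$.
Lemma~\ref{l:initial} gives $\inn_w(I)=\inn_\ell(\inn_w(I))$, and an
initial form at $\ell$ lies in a single coset of $M_\sigma$. So
$\inn_w(I)$ consists of the sums of translates of elements of $I_\sigma$.
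Hence $\inn_{w+\epsilon v}(I)=\inn_v(\inn_w(I))$ consists of the sums of
translates of elements of $\inn_{\bar v}(I_\sigma)$. Such a sum is
supported in $M_\sigma$ exactly when it lies in $\inn_{\bar v}(I_\sigma)$.
The last statement follows, since an ideal that contains a monomial
contains $x^0$.
\end{proof}

\section{Rounded polytopes}\label{s:rounded}

This section contains all the convex geometry that we need.

For a compact convex set $K\subseteq\RR^N$ and $w\neq0$, let $K^w$ be the
face on which $z\mapsto w\cdot z$ is smallest. We call $w$ an \emph{inner
normal} at the points of $K^w$; every boundary point has one. If
$z_1\in K_1$ and $z_2\in K_2$, then
\begin{equation}\label{eq:faces}
z_1+z_2\in(K_1+K_2)^w
\quad\Longleftrightarrow\quad
z_1\in K_1^w\text{ and }z_2\in K_2^w.
\end{equation}
A polytope $P$ is a \emph{summand} of $Q$ if $Q=P+P'$ for a polytope $P'$.
A \emph{rounded polytope} is a set $Q+D_R$, where $Q$ is a polytope and
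$D_R$ is the closed Euclidean ball of radius $R>0$ about the origin.

\begin{lemma}\label{l:rounded}
Let $K=Q+D_R$ be a rounded polytope, let $|w|=1$, and let $z\in K^w$.
\begin{enumerate}
\item\label{i:normal} We have $z\in Q-Rw$, and $w$ is the only unit inner
normal at $z$.
\item\label{i:ball} If $|b|^2<2R\,w\cdot b$, then $z+b\in\interior(K)$.
\item\label{i:summand} If $P$ is a summand of $Q$ and $P^w$ is a single
point $p$, then $z+(q-p)\in\interior(K)$ for all $q\in P\setminus\{p\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $z=q_0+y$ with $q_0\in Q$ and $y\in D_R$. Since $D_R^w=\{-Rw\}$, we
have $y=-Rw$ by \eqref{eq:faces}. The same holds for any other unit inner
normal at $z$, which proves (1). The inequality in (2) says that
$|b-Rw|<R$, so $z+b\in q_0+\interior(D_R)$.

For (3), let $Q=P+P'$. By \eqref{eq:faces} we have $z=p+p'-Rw$ with
$p'\in P'$, so $z+(q-p)=q+p'-Rw$ lies in $K$. Suppose that this point has
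a unit inner normal $w'$. Then \eqref{eq:faces} gives $-Rw\in D_R^{w'}$
and $q\in P^{w'}$, so $w'=w$ and $q=p$.
\end{proof}

\section{Dimension}\label{s:dimension}

In this section we show that $I$ and $V(I)$ have the same dimension. We
begin with Gaussian elimination for a diagonally dominant system.

\begin{lemma}\label{l:dominant}
Let $X\subseteq E\subseteq\ZZ^n$ be finite sets, and let
$\eta\colon E\to\RR$. Suppose that for each $a\in X$ there is
$f_a\in I|_E$ with
\begin{equation}\label{eq:dominant}
[f_a]_a=\eta(a)\qquad\text{and}\qquad
[f_a]_b>\eta(b)\ \text{ for all }b\in E\setminus\{a\}.
\end{equation}
Then $r_I(E)\leq|E\setminus X|$.
\end{lemma}

\begin{proof}
We use induction on $|X|$, the case $X=\emptyset$ being clear. Fix
$a\in X$. The polynomial $f_a$ shows that $r_I(E)=r_I(E\setminus\{a\})$.
For each $c\in X\setminus\{a\}$ with $a\in\supp(f_c)$, set
$\lambda=[f_c]_a-\eta(a)>0$, and replace $f_c$ by an elimination of $a$
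from $f_c$ and $\lambda\odot f_a$. As $[\lambda\odot f_a]_b>\eta(b)$ for
all $b\in E$, the new $f_c$ still satisfies \eqref{eq:dominant}. The
induction hypothesis now applies to
$X\setminus\{a\}\subseteq E\setminus\{a\}$.
\end{proof}

\begin{proposition}\label{p:growth}
Let $e=\dim V(I)$. The rank of $\{a\in\ZZ^n : |a|<R\}$ is $O(R^e)$ as
$R\to\infty$, and is zero if $V(I)$ is empty.
\end{proposition}

\begin{proof}
Regard a term $c\odot x^a$ as the point $(a,c)\in\RR^{n+1}$, and let $P_f$
be the convex hull of the terms of $f$. Let $T$ be a tropical basis, let
$Q$ be a translate of $\sum_{f\in T}P_f$ containing the origin, and set
$K=Q+D_R$. Write $\pi\colon\RR^{n+1}\to\RR^n$ for the map forgetting the
last coordinate. The finite set $E=\ZZ^n\cap\pi(\interior(K))$ contains
all lattice points of norm less than $R$, so it suffices to bound
$r_I(E)$.

For $a\in E$, let $z_a=(a,\eta(a))$ be the lowest point of $K$ over $a$.
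There is an interior point of $K$ directly above $z_a$, so $z_a$ has an
inner normal of the form $(w_a,1)$. Set
$X=\{a\in E : w_a\notin V(I)\}$.

If $a\in X$, then $\inn_{w_a}(f)$ is a monomial for some $f\in T$. This
means that the face of $P_f$ with inner normal $(w_a,1)$ is a single term
$p$ of $f$. Let $f_a\in I$ be the multiple of $f$ by the term that
translates $p$ to $z_a$. By Lemma~\ref{l:rounded}\eqref{i:summand}, all
other terms of $f_a$ lie in $\interior(K)$. Thus $f_a$ lies in $I|_E$ and
satisfies \eqref{eq:dominant}, so $r_I(E)\leq|E\setminus X|$ by
Lemma~\ref{l:dominant}. If $V(I)$ is empty, then $X=E$ and we are done.

It remains to count the points $a\in E\setminus X$. By
Lemma~\ref{l:rounded}\eqref{i:normal} we have $z_a\in Q+y$, where $y$ is a
multiple of $(w_a,1)$ of length $R$. Since $w_a\in V(I)$, the vector $y$
lies in the linear span of $\sigma\times\{1\}$ for one of the finitely
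many cells $\sigma$ of $V(I)$. This span has dimension at most $e+1$, so
its sphere of radius $R$ is covered by $O(R^e)$ unit balls $U$. The number
of lattice points in $\pi(Q+U)$ is bounded independently of $U$ and $R$,
and so $|E\setminus X|=O(R^e)$.
\end{proof}

\begin{theorem}\label{t:dimension}
Every tropical ideal $I\subseteq\Rbar[\vars]$ has $\dim V(I)=\dim I$.
\end{theorem}

\begin{proof}
Let $e=\dim V(I)$. Proposition~\ref{p:growth} gives $\dim I\leq e$, and
settles the case $e=-1$. If $e\geq0$, choose $S\subseteq\{1,\dots,n\}$ of
size $e$ such that the projection of $V(I)$ to $\RR^S$ has nonempty
interior. A polynomial $f\neq\infty$ supported in $\ZZ^S$ has a monomial
initial form away from finitely many hyperplanes of $\RR^S$, and hence at
some point of $V(I)$, so $f\notin I$. Thus $\ZZ^S$ is independent, and
$r_I(\Delta_k)\geq\binom{k+e}{e}$.
\end{proof}

\section{Balancing}\label{s:balancing}

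In this section we recall the multiplicities of \cite{MR22} and prove that
they are balanced, first for curves and then in general.

\begin{definition}\label{d:balanced}
Consider a pure $d$-dimensional $\RR$-rational complex with a weight
$m(\tau)$ on each $d$-cell $\tau$. For a $(d-1)$-cell $\sigma\subset\tau$,
let $u_{\tau/\sigma}$ be the primitive lattice vector of $\RR^n/L_\sigma$
that points into $\tau$. The complex is \emph{balanced} if
$\sum_{\tau\supset\sigma}m(\tau)\,u_{\tau/\sigma}=0$ for every
$(d-1)$-cell $\sigma$.
\end{definition}

\begin{definition}\label{d:mult}
The \emph{multiplicity} of a maximal cell $\tau$ of an adapted complex is
$\mult(\tau)=r_{I_\tau}(M_\tau)$.
\end{definition}

This is the multiplicity of \cite[Definition 6.3]{MR22}, where $I_\tau$ is
written $\inn_w(I)\cap S_{\mathbf 0}$ and its rank is called its degree.
It is a positive integer. Indeed, $V(I_\tau)=\{0\}$ by Lemma~\ref{l:star},
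so $I_\tau$ contains no monomial, and its rank function is bounded by
Proposition~\ref{p:growth}. When $\tau$ is subdivided, the pieces of full
dimension have the same multiplicity as $\tau$.

For the next two results, let $J\subseteq\BB[\vars]$ be a Boolean tropical
ideal whose variety is the union of the rays generated by distinct
primitive vectors $u_1,\dots,u_s\in\ZZ^n$. Set $J_i=\inn_{u_i}(J)$, and
assume that the ranks $m_i=r_{J_i}(u_i^\perp\cap\ZZ^n)$ are finite. The
following lemma computes how much rank the boundary of a suitable body
adds to its interior.

\begin{lemma}\label{l:boundary}
There is a rounded polytope $K\subseteq\RR^n$ with the following property.
Let $K'$ be any real translate of $K$, and let $v\in\RR^n$. Set
$E=\ZZ^n\cap\interior(K')$, and let $Z$ be the set of lattice points on
the boundary of $K'$ whose inner normal $w$ has $w\cdot v>0$. Then
\[
r_J(E\cup Z)=r_J(E)+\sum_{i\in S}m_i,\quad\text{where }
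S=\Bigl\{i : u_i\cdot v>0\text{ and }\min_{z\in K'}u_i\cdot z\in\ZZ\Bigr\}.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1:} \emph{Construction of $K$.}
For each $i$, fix a $J_i$-independent set $B_i\subseteq u_i^\perp\cap\ZZ^n$
of size $m_i$. Choose a polytope $P_i\subseteq u_i^\perp$ so large that
each of its translates in $u_i^\perp$ contains a lattice translate of
$B_i$. Let $T\subseteq J$ be a tropical basis, and set
\[
Q=\sum_{f\in T}\conv(f)+\sum_{i=1}^s P_i.
\]
Up to lattice translation, only finitely many nonempty initial forms $g$
at $u_i$ of elements of $J$ have diameter at most that of $Q$. For each
$i$ and each of these forms, choose one $\hat g\in J$ with
$\inn_{u_i}(\hat g)=g$, and extend this choice by translation. If $a\in g$
and $b\in\hat g\setminus g$, then $u_i\cdot(b-a)>0$. We can therefore
choose $R>0$ such that
\begin{equation}\label{eq:radius}
|b-a|^2<2R\,\frac{u_i}{|u_i|}\cdot(b-a)
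\end{equation}
for all such $i$, $g$, $a$, and $b$. Set $K=Q+D_R$.

\textbf{Step 2:} \emph{The faces with normals $u_i$.}
Let $F_i=\ZZ^n\cap(K')^{u_i}$. By Lemma~\ref{l:rounded}\eqref{i:normal}
the sets $F_i$ are pairwise disjoint, with $F_i\subseteq Z$ for $i\in S$
and $F_i\cap Z=\emptyset$ for $i\notin S$. The face $(K')^{u_i}$ is a
translate of $Q^{u_i}$, so it contains a translate of $P_i$, and its
diameter is at most that of $Q$. If $i\in S$, this face lies in a lattice
translate of $u_i^\perp$, because $u_i$ is primitive. It thus contains a
lattice translate $A_i$ of $B_i$, and $A_i$ is a basis of $F_i$ in the
matroid of $J_i$. Set $A=\bigcup_{i\in S}A_i$, so that
$|A|=\sum_{i\in S}m_i$.

\textbf{Step 3:} \emph{$r_J(E\cup Z)=r_J(E\cup A)$.}
We show that $E\cup A$ spans each $a\in Z\setminus A$. If $a$ lies in no
$F_i$, then its inner normal $w$ is not in $V(J)$, so $\inn_w(f)=\{p\}$
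for some $f\in T$ and $p\in f$. The translate $f+(a-p)\in J$ contains $a$,
and its other points lie in $E$ by
Lemma~\ref{l:rounded}\eqref{i:summand}.

If $a\in F_i$, then $i\in S$, and some $g\in J_i$ has
$a\in g\subseteq A_i\cup\{a\}$. After replacing $g$ by one of its
summands, we may assume that it is an initial form. Then $\hat g\in J$
contains $a$, and $\hat g\setminus g\subseteq E$ by \eqref{eq:radius} and
Lemma~\ref{l:rounded}\eqref{i:ball}.

\textbf{Step 4:} \emph{$r_J(E\cup A)=r_J(E)+|A|$.}
If some $f\in J|_{E\cup A}$ met $A_i$, then $\inn_{u_i}(f)=f\cap F_i$
would be a nonempty subset of $A_i$ belonging to $J_i$. This is
impossible, as $A_i$ is $J_i$-independent. So no point of $A$ is spanned
by the other points of $E\cup A$.
\end{proof}

\begin{proposition}\label{p:curves}
We have $\sum_{i=1}^s m_iu_i=0$.
\end{proposition}

\begin{proof}
Fix $v\in\ZZ^n$. With $K$ as in Lemma~\ref{l:boundary}, set
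\[
K_t=K+tv\qquad\text{and}\qquad
\rho(t)=r_J\bigl(\ZZ^n\cap\interior(K_t)\bigr)\qquad\text{for }t\in\RR.
\]
Each lattice point is interior to $K_t$ for an open interval of $t$, and
only finitely many occur while $t$ is bounded, so $\rho$ is a step
function. By translation invariance, $\rho(t+1)=\rho(t)$.

Fix $t$, and let $\epsilon>0$ be small. A lattice point $a$ on the
boundary of $K_t$, with inner normal $w$, is interior to $K_{t-\epsilon}$
exactly when $a+\epsilon v\in\interior(K_t)$. This requires $w\cdot v>0$,
and that condition suffices by Lemma~\ref{l:rounded}\eqref{i:ball}.
Similarly, $a$ is interior to $K_{t+\epsilon}$ exactly when $w\cdot v<0$.
Lattice points off the boundary of $K_t$ stay inside or outside. Write
$c_i=\min_{z\in K}u_i\cdot z$. Applying Lemma~\ref{l:boundary} to $K_t$,
once with $v$ and once with $-v$, gives
\[
\rho(t-\epsilon)-\rho(t+\epsilon)
=\sum_{i\,:\,c_i+t\,u_i\cdot v\in\ZZ}\sign(u_i\cdot v)\,m_i.
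\]
Sum this over $t\in[0,1)$. The left side sums to zero, as $\rho$ is
periodic. An index $i$ with $u_i\cdot v\neq0$ occurs on the right for
exactly $|u_i\cdot v|$ values of $t$. Hence $\sum_i m_i\,u_i\cdot v=0$ for
all $v\in\ZZ^n$.
\end{proof}

\begin{example}
Let $J$ consist of the supports of the multiples of $1+x_1+x_2$ in
$\mathbb C[x_1^{\pm1},x_2^{\pm1}]$. The rays of $V(J)$ are generated by
$(1,0)$, $(0,1)$, and $(-1,-1)$, and each $m_i$ equals one. As $K$ moves
one unit to the right, its face with inner normal $(-1,-1)$ takes in one
diagonal of lattice points, which raises the rank by one. Its face with
inner normal $(1,0)$ leaves one column behind, which lowers the rank by
one. Many other lattice points cross the boundary, but none of them
affects the rank.
\end{example}

Together with Theorem~\ref{t:dimension}, the next result completes the
proof of Theorem~\ref{t:main}.

\begin{theorem}\label{t:balanced}
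Let $I$ have dimension $d$, and let $\Sigma$ be any $\RR$-rational
polyhedral complex with support $V(I)$. The $d$-dimensional pieces into
which the Gr\"obner complex cuts a given $d$-cell of $\Sigma$ all have the
same multiplicity. With these multiplicities as weights, $\Sigma^d$ is
balanced.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:dimension}, the $d$-cells of $\Sigma$ are maximal.
Suppose first that $\Sigma$ is adapted. Let $\sigma$ be a $(d-1)$-cell of
$\Sigma^d$, let $\tau_1,\dots,\tau_s$ be the $d$-cells containing it, and
set $u_i=u_{\tau_i/\sigma}$. By Lemma~\ref{l:star}, the variety of
$J=I_\sigma$ is the union of the rays generated by the $u_i$. If
$w\in\relint(\sigma)$ and $\bar v=u_i$, then
$w+\epsilon v\in\relint(\tau_i)$ for small $\epsilon>0$. The same lemma
thus shows that the restriction of $\inn_{u_i}(J)$ to
$u_i^\perp\cap M_\sigma=M_{\tau_i}$ is $I_{\tau_i}$, which has finite rank
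$\mult(\tau_i)$. After choosing a basis of $M_\sigma$, we may apply
Proposition~\ref{p:curves} to get $\sum_i\mult(\tau_i)\,u_i=0$.

In general, the common refinement $\Sigma'$ of $\Sigma$ and the Gr\"obner
complex is adapted, so $(\Sigma')^d$ is balanced. Let $\tau$ be a $d$-cell
of $\Sigma$. A $(d-1)$-cell of $\Sigma'$ that meets $\relint(\tau)$ lies
in exactly two $d$-cells of $\Sigma'$. Their primitive vectors are
opposite, so their multiplicities agree. Any two $d$-cells of $\Sigma'$ in
$\tau$ are joined by a segment in $\relint(\tau)$ that avoids all cells of
dimension less than $d-1$, so they too have the same multiplicity.
Finally, the balancing condition at a $(d-1)$-cell $\sigma$ of $\Sigma^d$
is the same as that at any $(d-1)$-cell of $\Sigma'$ contained in
$\sigma$.
\end{proof}

\end{document}
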